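\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate,1]{label=(\roman*)}

\begin{document}

\title{Conjugate points and the Hawking--Penrose singularity theorem in Lorentzian length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Hawking--Penrose singularity theorem for strongly causal measured Lorentzian length spaces. Neither a manifold structure nor global hyperbolicity is assumed. The strong energy condition and the generic condition are both expressed through the entropy along short timelike transports. For smooth spacetimes, vacuum ones included, they are equivalent to the classical conditions. We also prove a synthetic Jacobi theorem: a timelike geodesic without symmetric conjugate points is strictly longer than all nearby causal curves with the same endpoints. It follows that, under the energy condition, every complete generic timelike geodesic has conjugate points. An example shows that conjugate points alone do not force incompleteness.
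\end{abstract}

\noindent\textit{Mathematics Subject Classification 2020:} 83C75 (primary); 53C23, 53C50, 49Q22 (secondary).

\noindent\textit{Keywords:} Lorentzian length spaces, singularity theorems, conjugate points, generic condition, optimal transport.

\section{Introduction}

Lorentzian length spaces, due to Kunzinger--S\"amann~\cite{KS}, describe spacetimes by their causal relations and time separation. Building on work of Shankar--Sormani~\cite{SS} for metric spaces, Grant--Kunzinger--Ohanyan--Schinnerl--Steinbauer~\cite{GKOSS} defined conjugate points along timelike geodesics in this setting. They close their article by asking for a link with singularity theorems, in two steps: curvature should produce conjugate points, and conjugate points should produce singularities.

The model for this program is the theorem of Hawking--Penrose~\cite{HP}. It says that a chronological spacetime is causally geodesically incomplete if it satisfies the strong energy condition and the generic condition and contains a trapped set. It requires neither a Cauchy hypersurface nor, for closed universes, an initial rate of contraction. The theorem was extended to $C^{1,1}$-metrics by Graf--Grant--Kunzinger--Steinbauer~\cite{GGKS}, and to $C^1$-metrics with non-branching causal maximizers by Kunzinger--Ohanyan--Schinnerl--Steinbauer~\cite{KOSS}. Minguzzi~\cite{Min} proved its causal part for closed cone structures, with the absence of causal lines taking the place of the curvature hypotheses.

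Under synthetic curvature bounds, the other two classical singularity theorems are better understood. Cavalletti--Mondino~\cite{CM} proved Hawking's theorem (see also~\cite{BM,CM26}), and Cavalletti--Manini--Mondino~\cite{CMM} proved a version of Penrose's theorem for continuous spacetimes. We know of no synthetic version of the Hawking--Penrose theorem, and there are three obstacles to one. The generic condition involves the full curvature tensor, so no Ricci bound expresses it. The space need not be globally hyperbolic, so maximizers may fail to exist. Finally, the classical proof uses Jacobi fields along null geodesics.

Our main result, Theorem~\ref{thm:HP}, is such a version. It concerns strongly causal, regular Lorentzian length spaces with a reference measure, subject to a weak form of timelike non-branching. The energy condition is a local form of the timelike curvature-dimension condition of~\cite{CM}. We call a causal geodesic \emph{generic} if the entropy is uniformly convex across short pieces of it. Uniform convexity can come from shear as well as from Ricci curvature, and in the smooth case the definition is equivalent to the classical one (Proposition~\ref{prop:smooth}). Given a trapped set, the theorem produces an incomplete causal line, with an explicit bound for its affine length in one direction. No null energy condition is assumed.

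We also carry out the first step of the program in~\cite{GKOSS}. Theorem~\ref{thm:Jacobi} shows, without any curvature or non-branching hypothesis, that a timelike geodesic free of symmetric conjugate points is a strict local maximum of length. Theorem~\ref{thm:focus} shows that a generic local maximum cannot be long in both directions. Hence complete generic timelike geodesics have conjugate points (Theorem~\ref{thm:conj}). The second step fails if taken literally, since synthetic conjugate points can occur on every line of a static closed universe (Example~\ref{ex:dense}). What produces singularities is the loss of maximality.

Several ideas in the proofs have classical sources. The Jacobi theorem combines Birkhoff's curve shortening~\cite{Bir} with a continuation argument in the spirit of Conley~\cite{Con}. The focusing estimate selects a transport by optimizing entropy, as Rajala~\cite{Raj} does, and chains local inequalities, as Bacher--Sturm~\cite{BS} do. The causal argument is modeled on~\cite[Sec.~8.2]{HE}, but avoids Cauchy horizons and timelike vector fields. It delivers the line as a limit of \emph{timelike} maximizers in relatively compact diamonds. This is why curvature is never needed along a null geodesic itself.

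The theorem has three limitations. Like~\cite{GKOSS}, we use strong causality where the smooth theorem needs only chronology. The initial condition is a trapped set, as in the core theorem of~\cite{HP}; we do not derive trappedness from a mean curvature condition. The affine length of a null line is measured by approximating timelike maximizers, following McCann~\cite{McCnull}.

Section~\ref{sec:prelim} fixes the setting and the synthetic conditions. Section~\ref{sec:stable} proves the Jacobi theorem and the focusing estimate. Section~\ref{sec:appl} applies them to conjugate points and to singularities, and Section~\ref{sec:outlook} lists open questions. Appendix~\ref{app} compares our conditions with the smooth ones.

\section{Geodesics and entropy in Lorentzian length spaces}\label{sec:prelim}

\subsection{Preliminaries on Lorentzian length spaces}

We use the conventions of~\cite[Sec.~2]{GKOSS}. \emph{Throughout, $(X,d,\ll,\leq,\tau)$ is a strongly causal, regular Lorentzian length space and $d$ is proper.} Regular means that maximizers between chronologically related points are timelike. A geodesic is a causal curve that is locally a maximizer. Curves are identified when they differ by an increasing reparametrization, and timelike geodesics will often be parametrized by proper time. We write $I(A,B)=I^+(A)\cap I^-(B)$, and likewise $J(A,B)$.

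Two standard facts will be used repeatedly; see~\cite[Sec.~3]{KS} and~\cite[Sec.~2.2]{GKOSS}.
\begin{enumerate}[(F1)]
\item A uniformly Lipschitz sequence of causal curves in a compact set has a uniformly convergent subsequence. The limit is constant, or becomes a causal curve once its intervals of constancy are removed. The length $L_\tau$ is upper semicontinuous under this convergence. A non-constant limit of maximizers is a maximizer.
\item For every compact $K$ there is $C$ such that a causal curve parametrized by $d$-arclength spends total time at most $C$ in $K$.
\end{enumerate}
For (F2), cover $K$ by finitely many causally convex open subsets of localizing neighborhoods. A causal curve meets each of them in one interval of bounded length.

A \emph{patch} is an open, causally convex, relatively compact subset of $X$. Every point has arbitrarily small patches as neighborhoods. It also has arbitrarily small connected neighborhoods, namely diamonds $J(x^-,x^+)$.

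Let $d_F$ be the Fr\'echet distance between curves, and put
\[
d_\Gamma(\gamma,\sigma)=d_F(\gamma,\sigma)+|L_\tau(\gamma)-L_\tau(\sigma)|.
\]

\begin{Lemma}[Patches]\label{lem:patch}
Let $D$ be a patch.
\begin{enumerate}
\item If $K_0,K_1\subseteq D$ are compact, then $J(K_0,K_1)$ is a compact subset of $D$.
\item On $D\times D$, $\tau$ is finite and continuous, and any $x\ll y$ in $D$ are joined by a timelike maximizer.
\item If $x_n\to x$ and $y_n\to y$ with $x\ll y$ in $D$, then any maximizers from $x_n$ to $y_n$ subconverge in $d_\Gamma$ to a maximizer from $x$ to $y$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Causal curves with endpoints in $D$ stay in $D$, so by (F2) they have uniformly bounded $d$-length and (F1) applies to them. If the endpoints converge in $D$, the limit lies in $D$ by causal convexity. This gives (i) and shows that $D$ is globally hyperbolic. Now (ii) follows from~\cite[Thms.~3.28 and~3.30]{KS}, and (iii) from (F1) and (ii).
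\end{proof}

For $x\ll y$ and $0<s<1$, a point $z$ is \emph{$s$-intermediate} if $\tau(x,z)=s\tau(x,y)$ and $\tau(z,y)=(1-s)\tau(x,y)$. For $s=1/2$ we speak of a midpoint. In a patch these are exactly the points at fraction $s$ of the length along maximizers from $x$ to $y$. If that maximizer is unique, so is $z$. In that case Lemma~\ref{lem:patch} shows that all $s$-intermediate points of nearby pairs are close to $z$.

\begin{Definition}[Symmetric conjugate points, {\cite[Sec.~3.1]{GKOSS}}]
The endpoints of a timelike geodesic segment $\gamma$ are \emph{symmetrically conjugate} along $\gamma$ if there are timelike geodesics $\gamma_n\neq\sigma_n$, with common endpoints for each $n$, such that both sequences converge to $\gamma$ in $d_\Gamma$.
\end{Definition}

Such points are in particular ultimate conjugate in the sense of~\cite{GKOSS}. In smooth strongly causal spacetimes, both notions agree with classical conjugacy~\cite[Sec.~3]{GKOSS}.

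\begin{Definition}[Weak non-branching]
We call $X$ \emph{weakly non-branching} if, in every patch, the pairs joined by a unique maximizer are dense among the chronologically related pairs.
\end{Definition}

A space that is timelike non-branching in the sense of~\cite{CM} has this property. Indeed, a second maximizer between two interior points of a timelike maximizer would make the latter branch.

\subsection{The energy condition and the generic condition}

Fix a Radon measure $\m$ on $X$ with full support, an exponent $\alpha\in(0,1)$ and a number $N\in[1,\infty)$. For a compactly supported probability measure $\mu$, let $\Ent(\mu)=\int\rho\log\rho\,d\m$ if $\mu=\rho\m$, and $\Ent(\mu)=+\infty$ otherwise. Put
\[
U_N(\mu)=\exp(-\Ent(\mu)/N)\in[0,\infty).
\]
On the probability measures on a fixed compact set, $U_N$ is bounded and weakly upper semicontinuous.

A pair $(\mu_0,\mu_1)$ of probability measures is \emph{admissible} if their supports are compact, lie in a common patch, and satisfy $x\ll y$ for all $x\in\operatorname{supp}\mu_0$, $y\in\operatorname{supp}\mu_1$. An \emph{$s$-intermediate measure} for such a pair is the law of $z$ under a probability measure on triples $(x,z,y)$ with two properties:
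\begin{itemize}
\item[$-$] the law of $(x,y)$ maximizes $\int\tau^\alpha$ among the couplings of $\mu_0$ and $\mu_1$;
\item[$-$] $z$ is almost surely $s$-intermediate for $x$ and $y$.
\end{itemize}
The points of an $\ell_\alpha$-geodesic in the sense of~\cite{CM} are of this form.

\begin{Definition}[Strong energy condition]\label{def:SEC}
A patch $D$ is a \emph{convexity patch} if, for every admissible pair $(\mu_0,\mu_1)$ of finite entropy in $D$ and every $s\in(0,1)$, some $s$-intermediate measure $\mu_s$ satisfies
\begin{equation}\label{eq:SEC}
U_N(\mu_s)\geq(1-s)U_N(\mu_0)+sU_N(\mu_1).
\end{equation}
We say that $X$ satisfies the \emph{strong energy condition} if it is covered by convexity patches.
\end{Definition}

This is the condition $\mathsf{wTCD}^e_\alpha(0,N)$ of~\cite{CM}, required only locally and only for admissible pairs.

\begin{Lemma}\label{lem:extend}
In a convexity patch, the conclusion of Definition~\ref{def:SEC} holds for all admissible pairs, whether or not their entropies are finite.
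\end{Lemma}
\begin{proof}
Approximate each measure of infinite entropy weakly by finite convex combinations of normalized restrictions of $\m$ to small balls. The supports can be kept in fixed compact sets $K_0,K_1$ of the patch, with $K_0\times K_1$ contained in the chronological relation. The measures on triples that give~\eqref{eq:SEC} for the approximating pairs live on a compact set by Lemma~\ref{lem:patch}(i), so a subsequence converges weakly. Since $\tau$ is continuous, both defining properties pass to the limit. So does~\eqref{eq:SEC}, because $U_N$ is upper semicontinuous, nonnegative, and zero at measures of infinite entropy.
\end{proof}

\begin{Definition}[Generic condition]\label{def:generic}
Let $\varepsilon>0$. A pair $x\leq y$ of distinct points of a patch is \emph{$\varepsilon$-generic} if there are open neighborhoods $O_0$ of $x$ and $O_1$ of $y$ with the following property. Every admissible pair $(\mu_0,\mu_1)$ of finite entropy, with $\operatorname{supp}\mu_i\subseteq O_i$, has a $\frac12$-intermediate measure with
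\begin{equation}\label{eq:generic}
\Ent(\mu_{1/2})\leq\tfrac12\Ent(\mu_0)+\tfrac12\Ent(\mu_1)-\varepsilon .
\end{equation}
A causal geodesic $\gamma$ is \emph{generic at $t$} if every neighborhood of $t$ contains parameters $a<b$ such that $(\gamma(a),\gamma(b))$ is $\varepsilon$-generic for some $\varepsilon>0$. It is \emph{generic} if it is generic at some $t$.
\end{Definition}

The definition applies to null geodesics, although it mentions only timelike transports. Note also that causally related pairs close to an $\varepsilon$-generic pair are $\varepsilon$-generic with the same $\varepsilon$.

\subsection{Lines and incompleteness}

A \emph{line} is a causal curve that leaves every compact set in both directions and whose compact subsegments are all maximizers. By regularity, a line is either timelike or globally null. Timelike maximizers $\sigma_k\colon[r_k,s_k]\to X$ \emph{converge} to a line if $r_k\to-\infty$, $s_k\to\infty$, and $\sigma_k$ converges locally uniformly to a parametrization $\lambda\colon\R\to X$ of the line. Here $\lambda$ is allowed to be constant on subintervals.

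\begin{Definition}[Incomplete lines]\label{def:incomplete}
A line is \emph{future incomplete} if there are such a sequence $\sigma_k\to\lambda$, parameters $a<b$ with $\lambda(a)\neq\lambda(b)$, and a constant $C$ such that
\begin{equation}\label{eq:incomplete}
\tau(\sigma_k(b),\sigma_k(s_k))\leq C\,\tau(\sigma_k(a),\sigma_k(b))\qquad\text{for all }k.
\end{equation}
Past incompleteness is defined dually.
\end{Definition}

In other words, rescale proper time on $\sigma_k$ so that the piece from $a$ to $b$ has affine length one. The whole remainder of $\sigma_k$, which escapes every compact set as $k\to\infty$, then has affine length at most $C$.

A timelike line is future incomplete if and only if its future half has finite length. One direction follows from the semicontinuity of $\tau$ and $L_\tau$. For the other, take subsegments of the line as the $\sigma_k$. For a null line in a smooth spacetime, \eqref{eq:incomplete} implies affine incompleteness (Proposition~\ref{prop:smooth}). Affine parameters obtained by timelike approximation appear in~\cite{McCnull}, and their behavior in low regularity is examined in~\cite{BGG}.

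\section{Stability of timelike geodesics}\label{sec:stable}

\subsection{Stable geodesics and chains}

\begin{Definition}[Stability]
A timelike geodesic segment $\gamma$ is \emph{stable} if there is $\rho>0$ such that every other causal curve $\eta$ with the same endpoints and $d_F(\eta,\gamma)<\rho$ satisfies $L_\tau(\eta)<L_\tau(\gamma)$.
\end{Definition}

A unique maximizer is stable, but a stable geodesic need not be maximizing.

\begin{Lemma}\label{lem:short}
Let $\gamma$ be a timelike geodesic segment which is stable, or which has no subsegment with symmetrically conjugate endpoints. Then every sufficiently short subsegment of $\gamma$ is the unique maximizer between its endpoints.
\end{Lemma}
\begin{proof}
Otherwise there are exceptional subsegments $\gamma|_{[a_n,b_n]}$ with $a_n,b_n\to t$ for some $t$. Let $[a,b]$ be a relative neighborhood of $t$ on which $\gamma$ maximizes. For large $n$, the subsegment $\gamma|_{[a_n,b_n]}$ is a maximizer, so there is a second one with the same endpoints. Substituting it into $\gamma|_{[a,b]}$ gives a different timelike maximizer from $\gamma(a)$ to $\gamma(b)$. By strong causality these maximizers converge to $\gamma|_{[a,b]}$ in $d_\Gamma$. This contradicts either hypothesis.
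\end{proof}

Let $\gamma\colon[t_0,t_k]\to X$ be a timelike geodesic parametrized by proper time, and let $k\geq2$. A partition $t_0<\dots<t_k$ is \emph{fine} if each $\gamma|_{[t_{i-1},t_{i+1}]}$ lies in a patch and is the unique maximizer between its endpoints. Put $\Delta_i=t_i-t_{i-1}$ and $z=(\gamma(t_0),\dots,\gamma(t_k))$. For a \emph{chain} $x=(x_0,\dots,x_k)\in X^{k+1}$ close to $z$, define the continuous function
\[
A(x)=\sum_{i=1}^k\Delta_i^{1-\alpha}\,\tau(x_{i-1},x_i)^\alpha .
\]
H\"older's inequality gives
\begin{equation}\label{eq:holder}
A(x)\leq(t_k-t_0)^{1-\alpha}\Big(\sum_i\tau(x_{i-1},x_i)\Big)^\alpha ,
\end{equation}
with equality exactly when $\tau(x_{i-1},x_i)/\Delta_i$ is independent of $i$. In particular $A(z)=t_k-t_0$. Together with the reverse triangle inequality it also gives
\begin{equation}\label{eq:three}
\Delta_i^{1-\alpha}\tau(x_{i-1},x_i)^\alpha+\Delta_{i+1}^{1-\alpha}\tau(x_i,x_{i+1})^\alpha
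\leq(\Delta_i+\Delta_{i+1})^{1-\alpha}\tau(x_{i-1},x_{i+1})^\alpha ,
\end{equation}
with equality exactly when $x_i$ is $\theta_i$-intermediate, where $\theta_i=\Delta_i/(\Delta_i+\Delta_{i+1})$.

\begin{Lemma}[Stability in terms of chains]\label{lem:chain}
For a fine partition, $\gamma$ is stable if and only if $z$ is a strict local maximum of $A$ among chains with the same endpoints as $z$.
\end{Lemma}
\begin{proof}
Write $T=t_k-t_0=L_\tau(\gamma)$. Suppose that $\gamma$ is stable, and let $x^n\to z$ be chains with the endpoints of $z$ and $A(x^n)\geq T$. Join consecutive nodes of $x^n$ by maximizers. The resulting curves $\eta_n$ converge to $\gamma$ by Lemma~\ref{lem:patch}(iii), and $L_\tau(\eta_n)\geq T$ by~\eqref{eq:holder}. Hence $\eta_n=\gamma$ for large $n$. Equality in~\eqref{eq:holder} then forces $x^n=z$.

Conversely, suppose that $z$ is a strict local maximum. Let $\eta_n$ be causal curves with the endpoints of $\gamma$, converging uniformly to $\gamma$, with $L_\tau(\eta_n)\geq T$. Upper semicontinuity on $[t_0,t]$ and on $[t,t_k]$ gives $L_\tau(\eta_n|_{[t_0,t]})\to t-t_0$ for every $t$. Choose nodes $x_i^n$ on $\eta_n$ that divide its length in the proportions $\Delta_1:\dots:\Delta_k$. Then $x^n\to z$, and
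\[
\tau(x^n_{i-1},x^n_i)\geq\Delta_iL_\tau(\eta_n)/T\geq\Delta_i .
\]
Thus $A(x^n)\geq A(z)$, so $x^n=z$ for large $n$ and all these inequalities are equalities. Each piece of $\eta_n$ is therefore a maximizer between consecutive nodes of $z$. By uniqueness, $\eta_n=\gamma$.
\end{proof}

\subsection{A synthetic Jacobi theorem}

The smooth proof of the next result uses the Gauss lemma or the index form. We show instead that stability cannot change along $\gamma$ unless a second geodesic comes close.

\begin{Theorem}[Jacobi theorem]\label{thm:Jacobi}
If no subsegment of a timelike geodesic segment $\gamma$ has symmetrically conjugate endpoints, then $\gamma$ is stable.
\end{Theorem}
\begin{proof}
Parametrize $\gamma$ by proper time on $[0,T]$. By Lemma~\ref{lem:short} there is $k\geq2$ such that, for every $s\in(0,T]$, the partition of $[0,s]$ into $k$ equal parts is fine. We identify a chain from $x_0=\gamma(0)$ to $x_k=\gamma(s)$ with its inner nodes $x\in X^{k-1}$, and write
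\[
z(s)=\big(\gamma(is/k)\big)_{0<i<k},\qquad A_s(x)=\sum_{i=1}^k\tau(x_{i-1},x_i)^\alpha .
\]
Let $\Sigma$ be the set of $s\in(0,T]$ for which $z(s)$ is a strict local maximum of $A_s$. By Lemmas~\ref{lem:short} and~\ref{lem:chain}, $\Sigma$ contains all small $s$, and it suffices to prove $T\in\Sigma$. We show that $\Sigma$ is open and closed in $(0,T]$. Fix $s_*\in(0,T]$ and put $z_*=z(s_*)$.

\emph{Step 1: a lengthening map.} Consider pairs of points close to $\gamma((i-1)s_*/k)$ and $\gamma((i+1)s_*/k)$. All maximizers between them are $d_\Gamma$-close to the corresponding subsegment of $\gamma$, by Lemma~\ref{lem:patch}(iii). The endpoints of that subsegment are not symmetrically conjugate. So for pairs close enough the maximizer is unique, and the midpoint is unique and depends continuously on the pair.

Let $\beta_s(x)$ be the chain obtained from $x$ by replacing, successively for $i=1,\dots,k-1$, the $i$-th node by the midpoint of its current neighbors. The map $(s,x)\mapsto\beta_s(x)$ is defined and continuous near $(s_*,z_*)$, and $\beta_s(z(s))=z(s)$. By~\eqref{eq:three}, $A_s(\beta_s(x))\geq A_s(x)$. Equality holds if and only if each inner node is the midpoint of its neighbors, which is the case if and only if $\beta_s(x)=x$.

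\emph{Step 2: fixed points are isolated.} There is a compact neighborhood $W$ of $z_*$ such that, for all $s$ near $s_*$, the only fixed point of $\beta_s$ in $W$ is $z(s)$. Otherwise there are $s_n\to s_*$ and fixed points $x^n\neq z(s_n)$ of $\beta_{s_n}$ with $x^n\to z_*$. Joining consecutive nodes of $x^n$ by maximizers gives a timelike geodesic $\eta_n$, since any two consecutive pieces form a maximizer. The nodes divide $\eta_n$ into parts of equal length, so $\eta_n\neq\gamma|_{[0,s_n]}$. These two geodesics have common endpoints, and both converge to $\gamma|_{[0,s_*]}$ in $d_\Gamma$. This contradicts the hypothesis.

\emph{Step 3: $\Sigma$ is open.} Let $s_*\in\Sigma$. Choose a compact neighborhood $O\subseteq W$ of $z_*$ on which $z_*$ is the only maximum point of $A_{s_*}$. As $s\to s_*$, any maximum point $x$ of $A_s$ on $O$ tends to $z_*$, and so does $\beta_s(x)$. Hence $\beta_s(x)\in O$ for $s$ near $s_*$. Then $A_s(\beta_s(x))\leq A_s(x)$, so $x$ is fixed and $x=z(s)$. Thus $s\in\Sigma$.

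\emph{Step 4: $\Sigma$ is closed.} Choose an open set $W'$ with $z_*\in W'\subseteq W$. By compactness there is $c>0$ such that, for $s$ near $s_*$,
\begin{equation}\label{eq:gain}
A_s\circ\beta_s-A_s\geq c\quad\text{on }W\setminus W'.
\end{equation}
Choose a connected neighborhood $B\subseteq W'$ of $z_*$ so small that $A_s>A_s(z(s))-c$ on $B$ for all $s$ near $s_*$. We claim that
\begin{equation}\label{eq:uniform}
A_s\leq A_s(z(s))\quad\text{on }B\qquad\text{for all $s\in\Sigma$ near $s_*$}.
\end{equation}
The point is that $B$ does not depend on $s$.

Fix such an $s$, with $z(s)\in B$. Let $G$ be the set of $x\in B$ whose iterates $\beta_s^n(x)$ all lie in $W$. It is closed in $B$ and contains $z(s)$. For $x\in G$, the values $A_s(\beta_s^n(x))$ increase and are bounded. So every accumulation point of the orbit is fixed, and the orbit converges to $z(s)$. In particular $A_s(x)\leq A_s(z(s))$. The total increase of $A_s$ along the orbit is less than $c$, so by~\eqref{eq:gain} the orbit stays in the open set $W'$.

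Next we use $s\in\Sigma$. Choose a compact neighborhood $W_1\subseteq W$ of $z(s)$ on which $z(s)$ is the only maximum point of $A_s$. For small $\kappa>0$, the set
\[
W_2=\{x\in W_1:A_s(x)>A_s(z(s))-\kappa\}
\]
is an open neighborhood of $z(s)$, and it is so small that $\beta_s(W_2)\subseteq W_1$. Since $\beta_s$ does not decrease $A_s$, we get $\beta_s(W_2)\subseteq W_2$. The orbit of any $x\in G$ reaches $W_2$ after finitely many steps inside $W'$. By continuity, so do the orbits of nearby points. Hence $G$ is also open in $B$. Therefore $G=B$, which proves~\eqref{eq:uniform}.

Now let $s_*$ be a limit of points of $\Sigma$. Then~\eqref{eq:uniform} gives $A_{s_*}\leq A_{s_*}(z_*)$ on $B$. Suppose that equality holds at a point $x$ so close to $z_*$ that $\beta_{s_*}(x)\in B$. Then $x$ is fixed, so $x=z_*$. Thus $s_*\in\Sigma$.
\end{proof}

\subsection{Focusing}

The following estimate takes the place of the Raychaudhuri equation. It holds along each individual stable geodesic, and it does not require non-branching.

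\begin{Theorem}[Focusing estimate]\label{thm:focus}
Let $X$ satisfy the strong energy condition, and let $\gamma\colon[t_-,t_+]\to X$ be a stable timelike geodesic parametrized by proper time. Let $t_-<a<b<t_+$, and assume that:
\begin{enumerate}
\item on some interval containing $[a,b]$ in its interior, $\gamma$ lies in a convexity patch and is the unique maximizer between its endpoints;
\item the pair $(\gamma(a),\gamma(b))$ is $\varepsilon$-generic.
\end{enumerate}
Then
\begin{equation}\label{eq:focus}
\min\{a-t_-,\ t_+-b\}\leq\frac{N}{2\varepsilon}\,(b-a).
\end{equation}
\end{Theorem}
\begin{proof}
By (i) and Lemma~\ref{lem:short}, there is a fine partition $t_-=t_0<\dots<t_k=t_+$ such that each $\gamma|_{[t_{i-1},t_{i+1}]}$ lies in a convexity patch $D_i$ and, for some $2\leq j\leq k-2$,
\[
t_{j-1}=a,\qquad t_j=\tfrac12(a+b),\qquad t_{j+1}=b .
\]

\emph{Step 1: maximizing chains.} Put $B_0=\{z_0\}$, and choose compact neighborhoods $B_i$ of $z_i$ for $1\leq i\leq k$. We take them so small that the following hold.
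\begin{itemize}
\item[$-$] Each $B_{i-1}\times B_i$ is contained in the chronological relation.
\item[$-$] $B_{i-1}\cup B_i\cup B_{i+1}\subseteq D_i$ for $0<i<k$.
\item[$-$] $B_{j-1}\subseteq O_0$ and $B_{j+1}\subseteq O_1$, with $O_0,O_1$ as in Definition~\ref{def:generic}.
\item[$-$] $z$ is the only maximum point of $A$ on $B_0\times\dots\times B_{k-1}\times\{z_k\}$. This is possible by Lemma~\ref{lem:chain}.
\end{itemize}
For $y\in B_k$, let $\Lambda(y)$ be the maximum of $A$ on $B_0\times\dots\times B_{k-1}\times\{y\}$. The function $\Lambda$ is continuous. For a compact neighborhood $B\subseteq B_k$ of $z_k$, consider the compact set
\[
\mathcal K=\{x\in B_0\times\dots\times B_{k-1}\times B:\ A(x)=\Lambda(x_k)\}
\]
and its projections $K_0,\dots,K_k$. As $B$ shrinks to $z_k$, the set $\mathcal K$ shrinks to $z$. Since the partition is fine, we can fix $B$ so small that, for $0<i<k$,
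\begin{equation}\label{eq:inside}
\text{all $\theta_i$-intermediate points of pairs in $K_{i-1}\times K_{i+1}$ lie in $B_i$.}
\end{equation}

Let $\nu=\m|_B/\m(B)$. The probability measures on $\mathcal K$ with last marginal $\nu$ form a weakly compact set. It is non-empty, because the projection $\mathcal K\to B$ is onto and so has a Borel section. Choose $\Pi$ in this set whose marginals $\mu_0,\dots,\mu_k$ maximize $\sum_iU_N(\mu_i)$. Put $u_i=U_N(\mu_i)$.

\emph{Step 2: replacing one marginal.} Let $0<i<k$, and let $\mu_i'$ be any $\theta_i$-intermediate measure for the admissible pair $(\mu_{i-1},\mu_{i+1})$. We claim that
\begin{equation}\label{eq:replace}
U_N(\mu_i')\leq u_i .
\end{equation}
Let $\Xi$ be a measure on triples that defines $\mu_i'$. Glue the $\Pi$-law of $(x_0,\dots,x_{i-1})$, the measure $\Xi$, and the $\Pi$-law of $(x_{i+1},\dots,x_k)$ along their common marginals. By~\eqref{eq:inside}, the result $\Pi'$ is a probability measure on $B_0\times\dots\times B_{k-1}\times B$.

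Only the two terms of $A$ that involve $x_i$ can have different integrals under $\Pi$ and $\Pi'$. Under $\Pi'$, equality holds almost surely in~\eqref{eq:three}. Moreover, the law of $(x_{i-1},x_{i+1})$ is an optimal coupling of $\mu_{i-1}$ and $\mu_{i+1}$ under $\Pi'$, and is some coupling of them under $\Pi$. Hence
\[
\int A\,d\Pi'\geq\int A\,d\Pi=\int\Lambda\,d\nu .
\]
But $A(x)\leq\Lambda(x_k)$ on the support of $\Pi'$, and $\Pi'$ has last marginal $\nu$. So $\Pi'$ is concentrated on $\mathcal K$. Its marginals are those of $\Pi$, except that $\mu_i'$ replaces $\mu_i$. The choice of $\Pi$ now gives~\eqref{eq:replace}.

\emph{Step 3: concavity.} By Lemma~\ref{lem:extend} and~\eqref{eq:replace},
\[
u_i\geq(1-\theta_i)u_{i-1}+\theta_iu_{i+1}\qquad(0<i<k).
\]
So the piecewise linear function with value $u_i$ at $t_i$ is concave and nonnegative. Since $u_k>0$, we have $u_i>0$ for all $i\geq1$. With $h=(b-a)/2$, concavity also yields
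\begin{equation}\label{eq:conc}
u_j\leq\Big(1+\frac h{a-t_-}\Big)u_{j-1},\qquad u_j\leq\Big(1+\frac h{t_+-b}\Big)u_{j+1}.
\end{equation}
The measures $\mu_{j-1}$ and $\mu_{j+1}$ have finite entropy and are supported in $O_0$ and $O_1$. Thus~\eqref{eq:generic} and~\eqref{eq:replace} give $u_j^2\geq e^{2\varepsilon/N}u_{j-1}u_{j+1}$. Multiplying the two inequalities in~\eqref{eq:conc} and taking logarithms, we obtain
\[
\frac{2\varepsilon}N\leq\frac h{a-t_-}+\frac h{t_+-b}.
\]
This implies~\eqref{eq:focus}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Existence of conjugate points}

\begin{Theorem}[Conjugate points from curvature]\label{thm:conj}
Let $X$ satisfy the strong energy condition. Let $\gamma\colon\R\to X$ be a generic timelike geodesic parametrized by proper time. Then some subsegment of $\gamma$ has symmetrically conjugate, hence ultimate conjugate, endpoints.
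\end{Theorem}
\begin{proof}
Suppose not. By Theorem~\ref{thm:Jacobi}, $\gamma|_{[-T,T]}$ is stable for every $T$. Let $\gamma$ be generic at $t$. By Lemma~\ref{lem:short}, there is a compact interval around $t$ on which $\gamma$ is a unique maximizer and lies in a convexity patch. Choose $a<b$ in the interior of this interval such that $(\gamma(a),\gamma(b))$ is $\varepsilon$-generic for some $\varepsilon>0$. Then~\eqref{eq:focus} fails for $t_\pm=\pm T$ and large $T$.
\end{proof}

In smooth spacetimes a geodesic stops maximizing after a conjugate point. This is false for synthetic conjugate points, even along all lines at once.

\begin{Example}[Conjugate points do not force incompleteness]\label{ex:dense}
Let $Y$ be a closed convex surface in $\R^3$ whose conical points are dense. Let $X=\R\times Y$ be the Lorentzian product~\cite{AGKS}. It is globally hyperbolic, and its timelike maximizers are the lifts of shortest paths of $Y$ with constant speed less than one. Since $Y$ is compact, the only lines are the curves $\R\times\{y\}$, and they are complete. The slices $\{t\}\times Y$ are trapped in the sense of Definition~\ref{def:trapped} below.

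Arbitrarily close to a conical point $v$ there are two points joined by more than one shortest path. Otherwise the shortest paths from a point $x\neq v$ near $v$ to the points of a small loop around $v$ would vary continuously. None of them passes through $v$, so they would contract the loop in a punctured disc around $v$, which is impossible.

By density, such pairs of shortest paths accumulate at every $y\in Y$. Their lifts to a time interval $[t_0,t_1]$ converge in $d_\Gamma$ to $[t_0,t_1]\times\{y\}$. So every segment of every line has symmetrically conjugate endpoints.
\end{Example}

\subsection{The Hawking--Penrose theorem}

\begin{Definition}[Trapped sets]\label{def:trapped}
A non-empty compact achronal set $S$ is \emph{future trapped} if $E^+(S)=J^+(S)\setminus I^+(S)$ is relatively compact. Past trapped sets are defined dually.
\end{Definition}

For instance, a compact achronal set with $J^+(S)=S\cup I^+(S)$, such as a compact Cauchy hypersurface, is future trapped. We first show that a trapped set provides long timelike maximizers through a fixed compact set. No curvature assumption enters here.

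\begin{Lemma}\label{lem:visible}
Let $S$ and $K$ be compact, with $S\neq\varnothing$. Then there is $q\in I^+(S)\setminus K$ such that $I(S,q)$ is relatively compact.
\end{Lemma}
\begin{proof}
First, $I^+(S)$ is unbounded. Otherwise its closure $Z$ is compact. Every $z\in Z$ lies in $I^-(y)$ for some $y$, and then $y\in I^+(S)$ because $I^-(y)$ is open. So $Z$ is covered by finitely many sets $I^-(y_i)$ with $y_i\in Z$. Each $y_i$ then lies in the past of some $y_l$, which contradicts chronology.

Choose $o\in X$ and $R>0$ such that $S\cup K$ lies in the open ball of radius $R$ about $o$. Let
\[
Q=\{x\in I^+(S):d(o,x)=R\}.
\]
A timelike curve from $S$ to a distant point meets $Q$, so $Q\neq\varnothing$. Suppose that the lemma fails. Then $I(S,x)$ is unbounded for every $x\in Q$, and so contains a point $y$ with $d(o,y)>R+1$. A timelike curve from $S$ to $y$ contains a point $x'\in Q$, and $x'\ll y\ll x$.

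Iterating, we obtain timelike curves that pass arbitrarily many times between the spheres of radii $R$ and $R+1$. This contradicts (F2) for the closed ball of radius $R+1$.
\end{proof}

\begin{Proposition}[Long maximizers through a horismos]\label{prop:long}
Let $X$ be weakly non-branching. Let $S$ be non-empty, compact and achronal, and let $K$ be compact. Then there are points $p'\ll q'$ outside $K$ that are joined by a unique maximizer, and this maximizer meets $E^+(S)$.
\end{Proposition}
\begin{proof}
Choose $q$ as in Lemma~\ref{lem:visible}. Put
\[
F_0=\partial I^+(S)\cap I^-(q),\qquad F=\overline{F_0}.
\]
Achronality gives $S\subseteq\partial I^+(S)$, so $F_0\neq\varnothing$. Every $x\in F_0$ is a limit of points $x_n\in I(S,q)$, so $F$ is compact. Timelike curves from $S$ to $x_n$ lie in the compact set $S\cup\overline{I(S,q)}$. By (F1) and (F2) it follows that $x\in J^+(S)$. Hence $F_0\subseteq E^+(S)$.

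By the time dual of Lemma~\ref{lem:visible}, there is $p\in I^-(F)\setminus K$ such that $I(p,F)$ is relatively compact. The open set $I^+(p)$ meets $F$, so it meets $F_0$, and therefore $p\ll q$. Since $F\subseteq\partial I^+(S)$, the open sets $I^-(F)$ and $I^+(S)$ are disjoint.

Let $x\in I(p,q)$. If $x\in I^+(S)$, then $x\in I(S,q)$. If not, a timelike curve from $x$ to $q$ meets $\partial I^+(S)$ before it reaches $q$, hence at a point of $F_0$. Thus
\[
I(p,q)\subseteq I(p,F)\cup F\cup I(S,q),
\]
and $I(p,q)$ is a patch.

Points of a timelike curve from $p$ to $q$ that are close to its two ends lie in the open sets $I^-(F)\setminus K$ and $I^+(S)\setminus K$, respectively. By weak non-branching, we can therefore find $p'\ll q'$ in $I(p,q)$, lying in these two sets and joined by a unique maximizer. This maximizer stays in $I^-(q)$, starts outside $I^+(S)$ and ends inside it. So it meets $F_0\subseteq E^+(S)$.
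\end{proof}

\begin{Theorem}[Hawking--Penrose singularity theorem]\label{thm:HP}
Let $X$ be a strongly causal, regular Lorentzian length space with a proper metric and a Radon measure of full support. Suppose that
\begin{enumerate}
\item $X$ satisfies the strong energy condition for some $N<\infty$;
\item every line in $X$ is generic;
\item $X$ is weakly non-branching;
\item $X$ contains a future or past trapped set.
\end{enumerate}
Then $X$ contains a timelike or null line that is future or past incomplete.

More precisely, let $S$ be future trapped. Then the line can be chosen to meet $\overline{E^+(S)}$. If $(\lambda(a),\lambda(b))$ is any $\varepsilon$-generic pair on it that lies in a convexity patch, then~\eqref{eq:incomplete} or its time dual holds with $C=N/(2\varepsilon)$.
\end{Theorem}
\begin{proof}
Hypotheses (i)--(iii) are invariant under time reversal, so we may assume that $S$ is future trapped. Fix $o\in X$ and apply Proposition~\ref{prop:long} to the closed ball of radius $k$ about $o$. We obtain unique timelike maximizers $\sigma_k\colon[r_k,s_k]\to X$ with both endpoints outside this ball. We parametrize them by $d$-arclength so that $\sigma_k(0)\in E^+(S)$.

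Since $E^+(S)$ is bounded, $r_k\to-\infty$ and $s_k\to\infty$. After passing to a subsequence, $\sigma_k$ converges locally uniformly to a $1$-Lipschitz map $\lambda\colon\R\to X$ with $\lambda(0)\in\overline{E^+(S)}$. This map leaves every compact set in both directions. Indeed, if it returned to a compact set at arbitrarily large parameters, the $\sigma_k$ would spend unbounded time in a compact neighborhood of that set, contrary to (F2). By (F1), $\lambda$ parametrizes a line.

By (i) and (ii), there are $a<b$ and $\varepsilon>0$ such that $(\lambda(a),\lambda(b))$ is $\varepsilon$-generic and lies in a convexity patch $D$. For large $k$, the pair $(\sigma_k(a),\sigma_k(b))$ also lies in $D$ and is $\varepsilon$-generic with the same $\varepsilon$. As $D$ is open and causally convex, $\sigma_k$ stays in $D$ on an interval containing $[a,b]$ in its interior.

Since $\sigma_k$ is a unique maximizer, it is stable, and all its subsegments are unique maximizers. Theorem~\ref{thm:focus} applies to its parametrization by proper time and gives
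\[
\min\big\{\tau(\sigma_k(r_k),\sigma_k(a)),\ \tau(\sigma_k(b),\sigma_k(s_k))\big\}
\leq\frac N{2\varepsilon}\,\tau(\sigma_k(a),\sigma_k(b)).
\]
Along a subsequence the minimum is always attained by the same entry. This is~\eqref{eq:incomplete} or its time dual.
\end{proof}

\begin{Remark}[Smooth and partly smooth spaces]
By Proposition~\ref{prop:smooth}, Theorem~\ref{thm:HP} contains the Hawking--Penrose theorem for smooth strongly causal spacetimes. The three classical initial conditions are a compact achronal set without edge, a closed trapped surface, and a point with a reconverging light cone. In a null complete smooth spacetime satisfying the energy condition, each of them yields a trapped set~\cite{HP}.

Genericity is a local condition. So (ii) holds if each line passes through a region where $X$ is a smooth spacetime with its volume measure, and satisfies the classical generic condition at a point of that region. No smoothness is needed elsewhere.
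\end{Remark}

\section{Outlook}\label{sec:outlook}

We have obtained conjugate points from a synthetic Ricci bound and a generic condition. The same focusing estimate gave a Hawking--Penrose theorem for Lorentzian length spaces. Several questions remain.

The first is whether strong causality can be weakened to chronology. Definitions~\ref{def:SEC} and~\ref{def:generic} are local and make sense for the local time separations of a localizing neighborhood. One would then have to treat null lines that are not limits of global maximizers.

Next, we do not know whether weak non-branching can be dropped from Theorem~\ref{thm:HP}. It is used only to produce a stable maximizer in Proposition~\ref{prop:long}. It would also be useful to know when the bound~\eqref{eq:incomplete} for a null line is independent of the approximating sequence, cf.~\cite{BGG}.

Finally, the proof of Theorem~\ref{thm:Jacobi} needs uniqueness of midpoints when both endpoints move. Whether Theorems~\ref{thm:Jacobi} and~\ref{thm:conj} hold with the one-sided conjugate points of~\cite{GKOSS} is open.

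\appendix

\section{Comparison with smooth spacetimes}\label{app}

Let $(M,g)$ be a smooth strongly causal spacetime of dimension $n\geq2$. Let $\m$ be its volume measure and $d$ the distance of a complete Riemannian metric. Then $M$ is a regular, timelike non-branching Lorentzian length space. A causal geodesic $\gamma$ satisfies the \emph{classical generic condition} at $t$ if
\begin{equation}\label{eq:classical}
g(R(e,\dot\gamma)\dot\gamma,e)\neq0\qquad\text{for some }e\perp\dot\gamma(t).
\end{equation}
See~\cite[Ch.~2]{BEE} for the equivalence with the usual tensorial form.

\begin{Proposition}[Compatibility]\label{prop:smooth}
Let $(M,g)$ be as above and let $N=n$.
\begin{enumerate}
\item Definition~\ref{def:SEC} holds if and only if $\Ric(v,v)\geq0$ for all timelike $v$.
\item In this case, a timelike or null geodesic is generic in the sense of Definition~\ref{def:generic} if and only if it satisfies~\eqref{eq:classical} somewhere.
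\item A future incomplete line is future incomplete as an affinely parametrized geodesic.
\end{enumerate}
\end{Proposition}
\begin{proof}
Patches are globally hyperbolic, so (i) is the theorem of McCann~\cite{McC} and Mondino--Suhr~\cite{MS}.

For (ii), work in a patch inside a convex normal neighborhood. We use the following results of~\cite[Secs.~4--6]{McC}. For an admissible pair of absolutely continuous measures, the $s$-intermediate measure is unique and equals $(F_s)_\#\mu_0$, where
\[
F_s(x)=\exp_x\big(s\,DH(du(x))\big).
\]
Here $u$ is a semiconvex Kantorovich potential for the cost $c=\tau^\alpha/\alpha$. The function $H$ is Lorentz invariant on timelike covectors and has positive definite Hessian. For $\mu_0$-almost every $x$, the approximate differential $J(s)$ of $F_s$ at $x$ is an invertible Jacobi matrix along $\sigma(s)=F_s(x)$, with $J(0)=I$ and $J'(0)=D^2H\,D^2u$. Moreover,
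\begin{equation}\label{eq:jac}
\Ent(\mu_s)=\Ent(\mu_0)+\int\varphi(s)\,d\mu_0,\qquad\varphi(s)=-\log\det J(s).
\end{equation}

Use a parallel orthonormal frame along $\sigma$ whose first vector is proportional to $\dot\sigma$. The matrix $\mathcal R$ of $R(\cdot,\dot\sigma)\dot\sigma$ is symmetric, and its first row and column vanish. By Lorentz invariance, $G=D^2H$ is diagonal with equal spatial entries, so it commutes with $\mathcal R$. Therefore $P=G^{-1/2}J'J^{-1}G^{1/2}$ solves
\[
P'+P^2+\mathcal R=0 .
\]
The matrix $P(0)=G^{1/2}D^2u\,G^{1/2}$ is symmetric, so $P(s)$ is symmetric for all $s$. It follows that $\varphi''=|P|^2+\Ric(\dot\sigma,\dot\sigma)\geq|P|^2$, and hence
\begin{equation}\label{eq:shear}
\tfrac12\varphi(0)+\tfrac12\varphi(1)-\varphi(\tfrac12)
=\tfrac12\int_0^1\min\{s,1-s\}\,\varphi''\,ds\geq\tfrac18Q,
\qquad Q=\int_{1/4}^{3/4}|P|^2\,ds .
\end{equation}

Suppose that~\eqref{eq:classical} holds at $t$. The vector $e$ is not proportional to $\dot\gamma$, so it is spacelike, and we normalize it to unit length. Let $[a,b]$ be any sufficiently short interval around $t$. By continuity there are $\kappa>0$ and neighborhoods $O_0,O_1$ of $\gamma(a),\gamma(b)$ with the following property. Every timelike geodesic $\sigma\colon[0,1]\to M$ from $O_0$ to $O_1$ has a parallel unit normal field $e$ with $|\mathcal R_{ee}|\geq\kappa$ on $[0,1]$. This includes the case of null $\gamma$: correct $e$ by a small multiple of a fixed timelike vector to make it orthogonal to $\dot\sigma$, then normalize.

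Fix a smooth $\psi\geq0$ with support in $(1/4,3/4)$ and integral one. The Riccati equation gives
\[
\kappa\leq\Big|\int\psi\,\mathcal R_{ee}\Big|=\Big|\int\psi'P_{ee}-\int\psi\,(P^2)_{ee}\Big|
\leq\|\psi'\|_{L^2}\,Q^{1/2}+\|\psi\|_\infty\,Q .
\]
So $Q$ has a positive lower bound depending only on $\kappa$. Now~\eqref{eq:jac} and~\eqref{eq:shear} give~\eqref{eq:generic}, and $\gamma$ is generic at $t$.

Conversely, suppose that~\eqref{eq:classical} fails everywhere on a short segment $\gamma|_{[a,b]}$. Let $\sigma$ be a timelike geodesic close to this segment. We claim that $\|\mathcal R\|\to0$ uniformly as $\sigma\to\gamma|_{[a,b]}$. Fix a unit timelike vector field $V$, and write a unit vector $e\perp\dot\sigma$ as $e=w+\zeta\dot\sigma$ with $w\perp V$. Then $g(w,w)=1+\zeta^2g(\dot\sigma,\dot\sigma)\in[0,1]$, so $w$ is bounded. If $\gamma$ is timelike, the claim is clear by continuity. If $\gamma$ is null, then
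\[
|g(w,\dot\sigma)|=|\zeta|\,|g(\dot\sigma,\dot\sigma)|\leq|g(\dot\sigma,\dot\sigma)|^{1/2}\to0 .
\]
So every limit of $w$ is orthogonal to $\dot\gamma$, and $\mathcal R_{ee}=g(R(w,\dot\sigma)\dot\sigma,w)\to0$. This proves the claim.

Given a small $\delta>0$, fix $\sigma$ with $\|\mathcal R\|\leq\delta$, and let $x=\sigma(0)$, $y=\sigma(1)$. Choose a smooth $u$ with $du(x)=d_xc(x,y)$ and $D^2u(x)=0$. The associated maps $F_s$ satisfy $F_s(x)=\sigma(s)$, and $J(s)=I+O(\delta)$ at $x$. The maps associated with the potential $c(\cdot,y)$ send all points to $y$ at time one. The Jacobi equation therefore gives $G\,D_x^2c(x,y)=-I+O(\delta)$, with both factors block diagonal, so $D^2_xc(x,y)$ is negative definite.

Consequently $c(\cdot,y')-u$ is strictly concave on a small coordinate ball around $x$, for all $y'$ near $y$. Its maximum is at $F_1^{-1}(y')$. So if $\mu_0$ is the normalized volume on a still smaller ball, then $F_1$ is an optimal map from $\mu_0$ to $\mu_1=(F_1)_\#\mu_0$. By~\eqref{eq:jac}, $\Ent(\mu_s)=\Ent(\mu_0)+O(\delta)$. Since $\delta$ is arbitrary and $\sigma$ can be taken arbitrarily close to $\gamma|_{[a,b]}$, the pair $(\gamma(a),\gamma(b))$ is not $\varepsilon$-generic for any $\varepsilon>0$. This proves (ii).

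For (iii), let $\sigma_k\to\lambda$ satisfy~\eqref{eq:incomplete}. Choose $a'>a$ such that $\lambda([a,a'])$ is a non-trivial segment in a convex normal neighborhood. Normalize affine parameters on $\sigma_k$ and on the line to take the values $0$ and $1$ at $a$ and $a'$. The velocities at $a$ then converge. So the geodesics converge uniformly on compact affine intervals of the line.

By strong causality, the affine parameter of $\sigma_k(s)$ tends to the affine parameter $\vartheta(s)$ of $\lambda(s)$, for every $s$. Now~\eqref{eq:incomplete} gives $\vartheta(s)-\vartheta(b)\leq C(\vartheta(b)-\vartheta(a))$ for all $s>b$. The line is inextendible, so it is future incomplete.
\end{proof}

\end{document}
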